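\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\SFM}{\mathrm{SFM}}

\title{A Nearly Optimal Algorithm for the Least-Core Value and Lower Bounds for the Nucleolus in Convex Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Algorithms for the least core and the nucleolus of a convex game are built on submodular function minimization. We ask how many minimizations they need. For a game with $n$ players and integer values bounded by $M$, we compute the least-core value exactly, together with essential coalitions, using $O(n\log^6 n\log(nM))$ minimizations, and we show that $\Omega(n)$ are necessary. Earlier methods use at least quadratically many. For the nucleolus we prove that $\Omega(n\min\{n,\log M\})$ minimizations are necessary, so every strongly polynomial algorithm needs $\Omega(n^2)$. We also prove that the nucleolus requires as many evaluations of the game as $\Omega(n)$ independent instances of submodular function minimization. All three lower bounds hold for randomized algorithms.
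\end{abstract}

\section{Introduction}

A cooperative game records what each coalition of players can earn, and a solution concept prescribes how to divide the earnings of the whole group. The \emph{least core} consists of the divisions that treat the worst-off coalition as well as possible. The \emph{nucleolus}~\cite{Schmeidler} refines this choice lexicographically to a single point. Computing the nucleolus is NP-hard even for spanning tree games~\cite{FKK98}, so efficient algorithms must rely on the structure of the game.

For convex games~\cite{Shapley}, that structure is supermodularity. Faigle, Kern and Kuipers~\cite{FKK01} computed their nucleolus in polynomial time with the ellipsoid method. Maggiorano, Sosso and Stauffer~\cite{MSS} repaired an approach of Kuipers~\cite{Kuipers} and obtained a combinatorial, strongly polynomial algorithm. Its main step finds the least-core value and a set of essential coalitions, using two nested levels of submodular function minimization. Testing one candidate for the least-core value is the classical problem of deciding whether a crossing submodular function has a base~\cite{Fujishige}. The bi-truncation algorithm of Frank and Tardos~\cite{FT}, corrected in~\cite{NF}, does this with a quadratic number of minimizations.

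All these algorithms reach the game through submodular function minimization. We study how many minimizations the two problems require, and obtain three results. Throughout, $n$ is the number of players, and $M$ bounds the absolute values of an integer-valued game.

First, the least-core value and essential coalitions can be computed exactly with
\[O(n\log^6 n\,\log(nM))\]
minimizations (Theorem~\ref{thm:lc}). This is optimal up to the logarithmic factors, since $\Omega(n)$ minimizations are needed even for constant $M$ (Proposition~\ref{prop:lclb}). The algorithm rests on a new error bound: up to a factor $O(\log n)$, the $\ell_1$-distance to the least core is controlled by two covering problems.

Second, computing the nucleolus requires $\Omega(n\min\{n,\log M\})$ minimizations (Theorem~\ref{thm:calls}). In particular, no strongly polynomial algorithm can use $o(n^2)$ of them. The hard games differ from a symmetric game on at most one coalition of each size.

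Third, if we count evaluations of the value function, the nucleolus is at least as expensive as $\Omega(n)$ independent submodular minimizations on $\lfloor n/2\rfloor$ elements (Theorem~\ref{thm:eval}). This separation holds whatever the complexity of submodular function minimization turns out to be. We know of no earlier superlinear lower bound for the nucleolus of convex games in either measure.

\subsubsection*{Organization of the paper}

Section~\ref{sec:def} fixes the notation and says what counts as one minimization. Section~\ref{sec:lc} proves the error bound and derives the least-core algorithm. Section~\ref{sec:lb} contains the lower bounds. Section~\ref{sec:complexity} compares the resulting bounds with earlier ones and states what remains open.

\subsection*{Remark}

Section~\ref{sec:lc} uses the supermodular inequality only for coalitions whose intersection is non-empty and whose union is not the whole player set. It therefore also decides, within the same bound, whether an integer-valued crossing submodular function $f$ on $2^N$ has a non-empty base polytope. This is the case exactly when the least-core value of $-f$ is non-negative.

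\section{Definitions and preliminaries}\label{sec:def}

A \emph{game} $(N,v)$ consists of a set $N$ of $n\ge2$ players and a function $v\colon2^N\to\R$ with $v(\emptyset)=0$. It is \emph{convex} if $v$ is supermodular, that is, $v(S)+v(S')\le v(S\cap S')+v(S\cup S')$ for all $S,S'\subseteq N$. A coalition is \emph{proper} if it differs from $\emptyset$ and $N$. We write $x(S)=\sum_{i\in S}x_i$ and call $x\in\R^N$ a \emph{preimputation} if $x(N)=v(N)$.

Let $K_\eps$ be the set of preimputations with $x(S)\ge v(S)+\eps$ for all proper $S$. The \emph{least-core value} $\eps^*$ is the largest $\eps$ with $K_\eps\neq\emptyset$, and the \emph{least core} is $K_{\eps^*}$. A coalition is \emph{essential} if it has a non-zero multiplier in some optimal dual solution of this linear program.

The \emph{nucleolus} of a convex game is the preimputation that lexicographically maximizes the list of the numbers $x(S)-v(S)$, for proper $S$, sorted in non-decreasing order. We only need the following characterization, in which
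\[\lambda_{ij}(x)=\min\{x(S)-v(S): i\in S,\ j\notin S\}.\]

\begin{theorem}[\cite{MPS}; see also \cite{PS}]\label{thm:kernel}
A preimputation $x$ of a convex game is its nucleolus if and only if $\lambda_{ij}(x)=\lambda_{ji}(x)$ for all distinct $i,j\in N$.
\end{theorem}

For the least core we eliminate one player, as in~\cite{MSS}. Fix $s\in N$, put $V=N\setminus\{s\}$, and identify a preimputation with its restriction to $V$. For non-empty $S\subseteq V$ let
\[w_\eps(S)=v(S)+\eps,\qquad u_\eps(S)=v(N\setminus S)-v(N)+\eps,\]
and let $w_\eps(\emptyset)=u_\eps(\emptyset)=0$. Both functions satisfy the supermodular inequality on intersecting pairs, and
\[K_\eps=\{x\in\R^V: x(S)\ge w_\eps(S)\text{ and }-x(S)\ge u_\eps(S)\text{ for all }S\subseteq V\}.\]
We write $\dist$ for the $\ell_1$-distance in $\R^V$. A \emph{certificate} is a pair $(\mathcal P,\mathcal Q)$ of partitions of the same non-empty subset of $V$. Its value is
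\[\val(\mathcal P,\mathcal Q)=\frac{|\mathcal Q|\,v(N)-\sum_{P\in\mathcal P}v(P)-\sum_{Q\in\mathcal Q}v(N\setminus Q)}{|\mathcal P|+|\mathcal Q|}.\]

\begin{theorem}[{\cite[Theorem 3 and Proposition 5]{MSS}}]\label{thm:cert}
The minimum value of a certificate is $\eps^*$. If $(\mathcal P,\mathcal Q)$ attains it, then the coalitions $P\in\mathcal P$ and $N\setminus Q$, $Q\in\mathcal Q$, are essential.
\end{theorem}

We finally define our unit of cost. A \emph{minimization} is specified by a finite family $\mathcal R$ of sets closed under union and intersection, a submodular function $h$ on $\mathcal R$, numbers $c_1,c_2\ge0$, and maps $\psi_1,\psi_2\colon\mathcal R\to2^N$. Each $\psi_j$ either preserves unions and intersections or interchanges them. The answer is the minimum value and a minimizer of the submodular function
\begin{equation}\label{eq:call}
F(X)=h(X)-c_1v(\psi_1(X))-c_2v(\psi_2(X)),\qquad X\in\mathcal R.
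\end{equation}
Evaluating $v$, computing one number $\lambda_{ij}(x)$, and evaluating a reduced game each take one minimization. In the lower bounds, $\mathcal R$ may have any size, the answer lists \emph{all} minimizers, and all other computation is free. Our algorithm only uses minimizations over at most $2n$ elements.

\section{The least core with nearly linearly many minimizations}\label{sec:lc}

In this section $v$ is convex and integer-valued, $M\ge1$ is a given bound on $|v|$, and $\ell=\lceil\log_2n\rceil+2$. We first bound the distance from a point to $K_\eps$. We then turn the bound into a separation procedure that uses $O(n)$ minimizations, and show that polylogarithmically many separations halve the distance.

\subsection{Shell inequalities and an error bound}

For $Y\subseteq X\subseteq V$, every $x\in K_\eps$ satisfies
\begin{align}
x(X\setminus Y)&\ge w_\eps(X)+u_\eps(Y),\tag{L}\label{eq:L}\\
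-x(X\setminus Y)&\ge u_\eps(X)+w_\eps(Y).\tag{U}\label{eq:U}
\end{align}
We call these the lower and upper \emph{shell inequalities}. For $Y=\emptyset$ they are the inequalities defining $K_\eps$. Raising a coordinate of $x$ preserves \eqref{eq:L}, and lowering one preserves \eqref{eq:U}, so each system on its own is a covering problem. The next theorem shows that repairing the two systems separately costs almost as much as repairing them together. Its proof combines the uncrossing technique of~\cite{EG,Fujishige} with the heavy paths of~\cite{ST}.

\begin{theorem}\label{thm:error}
Suppose that $K_\eps\neq\emptyset$. Let $x\in\R^V$ and $p,q\in\R^V_{\ge0}$ be such that $x+p$ satisfies all inequalities \eqref{eq:L} and $x-q$ satisfies all inequalities \eqref{eq:U}. Then
\[\dist(x,K_\eps)\le2\ell\,\bigl(p(V)+q(V)\bigr).\]
\end{theorem}

\begin{proof}
For a proper coalition $S$, let $\chi_S\in\R^V$ be the normal vector of its constraint: $\chi_S=\mathbf 1_S$ if $s\notin S$, and $\chi_S=-\mathbf 1_{N\setminus S}$ otherwise. Let $d(S)=v(S)+\eps-x(S)$ be its violation, with $x$ read as a preimputation. By linear programming duality,
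\begin{equation}\label{eq:dual}
\dist(x,K_\eps)=\max\Bigl\{\sum_Sy_S\,d(S): y\ge0,\ \Bigl\|\sum_Sy_S\chi_S\Bigr\|_\infty\le1\Bigr\}.
\end{equation}
If the normal vectors of some coalitions sum to zero, their total violation does not depend on $x$. Since $K_\eps\ne\emptyset$, it follows that
\begin{equation}\label{eq:zero}
\textstyle\sum_{S\in\mathcal F}\chi_S=0\quad\text{implies}\quad\sum_{S\in\mathcal F}d(S)\le0.
\end{equation}

\emph{Uncrossing.} Take an optimal solution of \eqref{eq:dual}. Among the optimal solutions with the same total weight, choose $y$ minimizing $\sum_Sy_S|S||N\setminus S|$. Suppose that $S,S'$ in its support \emph{cross}, meaning that $S\cap S'$, $S\setminus S'$, $S'\setminus S$ and $N\setminus(S\cup S')$ are all non-empty. Move the same small weight from $S,S'$ to $S\cap S',S\cup S'$. This preserves $z:=\sum_Sy_S\chi_S$ and the total weight, does not decrease the objective, and strictly decreases $\sum_Sy_S|S||N\setminus S|$. Hence no two members of the support cross. By \eqref{eq:zero}, we may also cancel equal weights on complementary coalitions until no such pair remains.

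Call a member of the support \emph{positive} if it avoids $s$. Replace each other member by its complement, keeping its weight and its violation, and call the result \emph{negative}. We obtain a laminar family $\mathcal L$ of distinct subsets of $V$ with signs $\sigma(S)=\pm1$, such that $z=\sum_{S\in\mathcal L}\sigma(S)y_S\mathbf 1_S$. In this notation $d(S)=w_\eps(S)-x(S)$ for positive sets and $d(S)=u_\eps(S)+x(S)$ for negative sets.

\emph{Slicing.} For $S\in\mathcal L$, let $\pi(S)$ be the sum of $\sigma(S')y_{S'}$ over the members $S'\supsetneq S$. For $t\in\R$, let $\mathcal L_t$ consist of the sets $S$ for which $t$ lies strictly between $\pi(S)$ and $\pi(S)+\sigma(S)y_S$, and let $d(\mathcal L_t)$ be their total violation. Then
\[\dist(x,K_\eps)=\int_{\R}d(\mathcal L_t)\,dt.\]
Ignore the finitely many $t$ that are endpoints of these intervals. The members of $\mathcal L$ containing a player $i$, taken from the largest to the smallest, describe a walk on the real line from $0$ to $z_i\in[-1,1]$. Those in $\mathcal L_t$ are the steps that pass over $t$, so their signs alternate. If $|t|>1$, the signs sum to zero for every $i$, and \eqref{eq:zero} gives $d(\mathcal L_t)\le0$. It therefore suffices to prove that $d(\mathcal L_t)\le\ell\,(p(V)+q(V))$ for the remaining $t$.

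\emph{Heavy paths.} View $\mathcal L_t$ as a forest under inclusion. By the alternation just noted, each child has the opposite sign to its parent. Call a child \emph{heavy} if it has more than half as many elements as its parent, and \emph{light} otherwise. The links to heavy children divide the forest into paths.

Consider one path $S_1\supsetneq S_2\supsetneq\cdots$, and append $\emptyset$, with violation $0$, if it has an odd number of sets. If $S_1$ is positive, then \eqref{eq:L} for $x+p$ gives, for each $k$,
\[d(S_{2k-1})+d(S_{2k})=w_\eps(S_{2k-1})+u_\eps(S_{2k})-x(S_{2k-1}\setminus S_{2k})\le p(S_{2k-1}\setminus S_{2k}).\]
The differences $S_{2k-1}\setminus S_{2k}$ are disjoint, so the path has total violation at most $p(S_1)$. If $S_1$ is negative, \eqref{eq:U} gives the bound $q(S_1)$ in the same way.

If the top set of one path is strictly contained in the top set of another, then it is a light child and has at most half as many elements. Each player therefore lies in at most $1+\log_2n\le\ell$ top sets. Summing over all paths completes the proof.
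\end{proof}

\subsection{A doubling procedure for separation}

Algorithm~\ref{alg:cover} looks for a small vector $p$ as in Theorem~\ref{thm:error}. It doubles the coordinates of a violated constraint, a rule familiar from iterative reweighting~\cite{Clarkson} and online set cover~\cite{AAABN}. Since $p$ only grows, a family of inequalities that has been checked once never needs to be checked again.

\begin{algorithm}[ht]
\caption{Covering the lower shell inequalities}\label{alg:cover}
\begin{algorithmic}[1]
\Statex \textbf{Input:} a point $x\in\R^V$, a level $\eps$ and a tolerance $\Delta>0$
\Statex \textbf{Output:} a vector $p$, a vector $z$, or the statement $K_\eps=\emptyset$
\State $p_i\gets\Delta/n$ and $z_i\gets0$ for all $i\in V$
\For{$a\in V$}
 \While{$x+p$ violates \eqref{eq:L} for some $Y\subseteq X\subseteq V$ with $a\in X$ and ($Y=\emptyset$ or $a\in Y$)}\label{line:test}
  \State \textbf{if} $X=Y$ \textbf{then return} ``$K_\eps=\emptyset$''
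  \State $p_i\gets2p_i$ and $z_i\gets z_i+1$ for all $i\in X\setminus Y$
  \State \textbf{if} $p(V)\ge2\Delta$ \textbf{then return} $z$
 \EndWhile
\EndFor
\State \textbf{return} $p$
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:sep}
Given $x$, $\eps$ and $\Delta>0$, at most $8n$ minimizations suffice to do one of the following:
\begin{enumerate}
\item[(a)] conclude that $K_\eps=\emptyset$;
\item[(b)] find $z\in\mathbb Z^V$ with $\|z\|_\infty\le\ell$ and $\langle z,x'-x\rangle\ge\Delta$ for all $x'\in K_\eps$;
\item[(c)] \emph{accept} $x$, in which case $x\in K_{\eps-2\Delta}$, and $\dist(x,K_\eps)\le8\ell\Delta$ provided that $K_\eps\ne\emptyset$.
\end{enumerate}
\end{proposition}

\begin{proof}
The test in line~\ref{line:test} of Algorithm~\ref{alg:cover} takes two minimizations. One minimizes $(x+p)(X)-v(X)$ over $a\in X\subseteq V$. The other minimizes
\[(x+p)(X)-(x+p)(Y)-v(X)-v(N\setminus Y)\]
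over the pairs with $a\in Y\subseteq X\subseteq V$, which are closed under componentwise union and intersection. The test fails at most $n-1$ times. Each doubling raises $p(V)$ by at least $\Delta/n$, so the test succeeds at most $n+1$ times. The algorithm thus uses at most $4n$ minimizations.

A violated inequality \eqref{eq:L} with $X=Y$ holds for no point, which gives (a). Suppose that $z$ is returned, and let $x'\in K_\eps$. Just before each doubling,
\[x'(X\setminus Y)\ge w_\eps(X)+u_\eps(Y)>x(X\setminus Y)+p(X\setminus Y),\]
and the doubling raises $p(V)$ by exactly $p(X\setminus Y)$. Hence $\langle z,x'-x\rangle$ exceeds the total increase of $p(V)$, which is at least $\Delta$. A coordinate is doubled only while it is less than $2\Delta$, so $2^{z_i-1}<2n$ and $z_i\le\ell$. This gives (b).

Suppose that $p$ is returned. Then $p(V)<2\Delta$. Every pair with $X\ne\emptyset$ was examined for some $a$, and $p$ has only grown since then, so $x+p$ satisfies all of \eqref{eq:L}. Now run the algorithm with $(x,w_\eps,u_\eps)$ replaced by $(-x,u_\eps,w_\eps)$. It yields (a), or the negative of a vector as in (b), or a vector $q\ge0$ with $q(V)<2\Delta$ such that $x-q$ satisfies all of \eqref{eq:U}. In the last case we accept $x$. The inequalities with $Y=\emptyset$ give $x\in K_{\eps-2\Delta}$, and Theorem~\ref{thm:error} gives the bound on the distance.
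\end{proof}

\subsection{A multiplicative-weights procedure to search for $\eps^*$}

When $\Delta$ is of order $\dist(x,K_\eps)/\ell$, the cut in (b) is within a polylogarithmic factor of the deepest possible one. Multiplicative weights~\cite{AHK} then halve the distance in few steps. Repeatedly boosting a crude $\ell_1$-estimate in this way is in the spirit of Sherman's algorithm for minimum-cost flow~\cite{Sherman}.

\begin{lemma}\label{lem:halve}
There is a procedure $\textsc{Halve}(x^0,\eps,R)$ that uses $O(n\ell^5)$ minimizations and either returns a point accepted with tolerance $\Delta=R/(16\ell)$, or fails. If $K_\eps$ has a point within distance $R$ of $x^0$, then the procedure does not fail, and its output is within distance $R/2$ of $K_\eps$.
\end{lemma}

\begin{proof}
Let $b$ range over the unit vectors of $\R^V$ and their negatives. Start with weights $W_b=1$, write $W=\sum_bW_b$, and put $\beta=1/(32\ell^2)$. In each step, apply Proposition~\ref{prop:sep} to
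\[x=x^0+\frac RW\sum_bW_b\,b.\]
In case (a), fail. In case (c), return $x$. In case (b), multiply each $W_b$ by $1+\beta\langle z,b\rangle/\ell$ and continue. Fail if the number of updates exceeds $\ell/\beta^2=1024\,\ell^5$.

Suppose that $x^*\in K_\eps$ is within distance $R$ of $x^0$, so that case (a) does not occur. Write $x^*=x^0+R\sum_b\theta_b\,b$ for a probability vector $\theta$. The potential $\ln W-\sum_b\theta_b\ln W_b$ is non-negative, and initially it is at most $\ln(2n)\le\ell$. We have $r-r^2\le\ln(1+r)\le r$ for $|r|\le1/2$, so an update changes the potential by at most
\[\frac{\beta\langle z,x-x^0\rangle}{R\ell}-\frac{\beta\langle z,x^*-x^0\rangle}{R\ell}+\beta^2\le-\frac{\beta\Delta}{R\ell}+\beta^2=-\beta^2.\]
Thus there are at most $\ell/\beta^2$ updates, and a point is accepted. Its distance to $K_\eps$ is at most $8\ell\Delta=R/2$.
\end{proof}

Once $\eps^*$ is known to inverse polynomial accuracy, integrality lets us recover an optimal certificate.

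\begin{lemma}\label{lem:round}
Given $x\in K_\eps$ and $0<\delta<1/(16n^5)$ with $\eps^*\le\eps+\delta$, a certificate of value $\eps^*$ can be found with at most $2n$ minimizations.
\end{lemma}

\begin{proof}
The slacks $f^+(S)=x(S)-w_\eps(S)$ and $f^-(S)=-x(S)-u_\eps(S)$ are non-negative and satisfy the submodular inequality on intersecting pairs. For every certificate,
\begin{equation}\label{eq:slack}
\sum_{P\in\mathcal P}f^+(P)+\sum_{Q\in\mathcal Q}f^-(Q)=(|\mathcal P|+|\mathcal Q|)\bigl(\val(\mathcal P,\mathcal Q)-\eps\bigr).
\end{equation}
Put $\eta=2n\delta$. For each $i\in V$, compute minimizers $X_i$ of $f^+(S)+2\eta|S|$ and $Y_i$ of $f^-(S)+2\eta|S|$ over $i\in S\subseteq V$. Call $C\subseteq V$ \emph{closed} if every $i\in C$ satisfies $X_i\cup Y_i\subseteq C$ and $f^+(X_i),f^-(Y_i)\le2n\eta$.

We claim that the set partitioned by an optimal certificate is closed. By \eqref{eq:slack}, each of its blocks has slack at most $\eta$. If $i$ lies in the block $P\in\mathcal P$, then
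\[f^+(X_i\cap P)\le f^+(X_i)+f^+(P)-f^+(X_i\cup P)\le f^+(X_i)+\eta.\]
The choice of $X_i$ thus forces $X_i\subseteq P$. Comparing $X_i$ with $P$ also gives $f^+(X_i)\le\eta+2\eta(|P|-1)\le2n\eta$. The same argument applies to $Y_i$, which proves the claim.

Find the largest closed set $C$ by starting from $V$ and repeatedly deleting players that violate the condition. By the claim, $C\neq\emptyset$. In the family $(X_i)_{i\in C}$, repeatedly replace two intersecting sets by their union, and do the same in $(Y_i)_{i\in C}$. This never increases the total slack, so we obtain a certificate with total slack at most $4n^2\eta$. By \eqref{eq:slack} and Theorem~\ref{thm:cert}, its value lies between $\eps^*$ and $\eps+4n^3\delta<\eps^*+1/(4n^2)$. Both this value and $\eps^*$ are fractions with denominator at most $2n$, so they are equal.
\end{proof}

Algorithm~\ref{alg:lc} combines these procedures with a search on the level $\eps$.

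\begin{algorithm}[ht]
\caption{Least core}\label{alg:lc}
\begin{algorithmic}[1]
\Statex \textbf{Input:} an integer-valued convex game $(N,v)$ and a bound $M\geq1$ on $|v|$
\Statex \textbf{Output:} the least-core value and a non-empty set of essential coalitions
\State $\eps\gets-2M$, \ $\delta\gets4M$, \ $x_i\gets v(N)/n$ for all $i\in V$
\While{$\delta\ge1/(16n^5)$}
 \State $x'\gets x$, \ $R\gets4\ell n\delta$
 \Repeat
  \State $x'\gets\textsc{Halve}(x',\eps+\delta/2,R)$, \ $R\gets R/2$
 \Until{\textsc{Halve} has failed or $R\le\delta$}
 \State \textbf{if} \textsc{Halve} has not failed \textbf{then} $x\gets x'$, \ $\eps\gets\eps+\delta/4$
 \State $\delta\gets3\delta/4$
\EndWhile
\State Compute a certificate $(\mathcal P,\mathcal Q)$ by Lemma~\ref{lem:round}
\State \textbf{return} $\val(\mathcal P,\mathcal Q)$ and $\mathcal P\cup\{N\setminus Q:Q\in\mathcal Q\}$
\end{algorithmic}
\end{algorithm}

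\begin{theorem}\label{thm:lc}
Algorithm~\ref{alg:lc} returns the least-core value and a non-empty set of essential coalitions. It is deterministic and uses $O(n\log^6n\,\log(nM))$ minimizations, plus time polynomial in $n$ and $\log M$.
\end{theorem}

\begin{proof}
We show that the outer loop preserves the invariant that $x\in K_\eps$ and $\eps^*\le\eps+\delta$. Initially $x(S)-v(S)\ge-2M$ for every coalition, and any pair of complementary proper coalitions shows that $\eps^*\le3M/2$.

Consider one pass and put $\eps'=\eps+\delta/2$. Suppose first that $K_{\eps'}\ne\emptyset$. The shell inequalities at level $\eps'$ with $X=Y$ then hold, and $x$ violates each of the others by at most $\delta$. Theorem~\ref{thm:error} with $p=q=\delta\mathbf 1$ gives $\dist(x,K_{\eps'})\le4\ell n\delta$. By Lemma~\ref{lem:halve} and induction, no call to \textsc{Halve} fails. A failure therefore proves that $\eps^*<\eps+\delta/2$, and the invariant is preserved.

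If no call fails, the last one has radius at most $2\delta$, and hence tolerance $\Delta\le\delta/8$. Proposition~\ref{prop:sep}(c) gives $x'\in K_{\eps+\delta/4}$, whether or not $K_{\eps'}$ is empty. The sum $\eps+\delta$ is unchanged, so the invariant is again preserved.

Correctness now follows from Lemma~\ref{lem:round} and Theorem~\ref{thm:cert}. There are $O(\log(nM))$ passes, each with $O(\ell)$ calls to \textsc{Halve}, which gives the stated number of minimizations. The weights in \textsc{Halve} are rationals with $O(\ell^6)$ bits and are reset at every call, so all numbers have polynomial length.
\end{proof}

The algorithm also locates the least core. By Theorem~\ref{thm:error} with $p=q=2\delta\mathbf 1$, the current point $x$ is always within distance $8\ell n\delta$ of $K_{\eps^*}$, and the loop can be continued to any desired accuracy.

\section{Lower bounds for the nucleolus of convex games}\label{sec:lb}

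We hide a sequence of players in an almost symmetric game. The nucleolus reveals the whole sequence, while a minimization can do little more than guess the next player. Hidden sets and geometrically decreasing scales have been used to bound the number of evaluations needed for submodular function minimization~\cite{GPRW,CGJS}. Here they must withstand an oracle that solves that problem.

\subsection{Symmetric games with hidden coalitions}

Let $1\le T\le n/100$ be an integer, and put $\delta_t=10^{T-t}$ for $0\le t\le T$. Take the numbers $-\delta_0$ and $\delta_0$, the numbers $(-1)^{t+1}\delta_t$ for $1\le t\le T$, and $n-T-2$ zeros, and sort them as
\[(m_1,\dots,m_n)=(-\delta_0,-\delta_2,-\delta_4,\dots,0,\dots,0,\dots,\delta_3,\delta_1,\delta_0).\]
The function $\varphi(k)=m_1+\dots+m_k$ is convex. Given a sequence $\omega=(a_1,\dots,a_k)$ of $k\le T$ distinct players, define for $1\le t\le k$
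\[D_t=\{a_t\}\cup\{a_{t-1},a_{t-3},a_{t-5},\dots\},\qquad
C_t=\begin{cases}D_t&\text{if $t$ is odd,}\\N\setminus D_t&\text{if $t$ is even.}\end{cases}\]
The size $n_t$ of $C_t$ is $(t+1)/2$ for odd $t$ and $n-1-t/2$ for even $t$. These sizes are distinct and do not depend on $\omega$. For odd $t$ we have $m_{n_t}=-\delta_{t-1}$ and $m_{n_t+1}\ge-\delta_t$. For even $t$ we have $m_{n_t+1}=\delta_{t-1}$ and $m_{n_t}\le\delta_t$. In both cases,
\begin{equation}\label{eq:curv}
\varphi(n_t-1)+\varphi(n_t+1)-2\varphi(n_t)=m_{n_t+1}-m_{n_t}\ge9\delta_t.
\end{equation}
The game associated with $\omega$ pays a bonus to each coalition $C_t$:
\[v_\omega(S)=\begin{cases}\varphi(|S|)+2\delta_t&\text{if $S=C_t$ for some $t\le k$,}\\\varphi(|S|)&\text{otherwise.}\end{cases}\]
Its values are integers of absolute value at most $10^{T+1}$.

\begin{proposition}\label{prop:hidden}
Every game $v_\omega$ is convex. If $\omega$ has length $T$, then its nucleolus $x$ is given by $x_{a_t}=(-1)^{t+1}\delta_t$ for $1\le t\le T$, and $x_i=0$ for all other players.
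\end{proposition}

\begin{proof}
For convexity it suffices to check the supermodular inequality for $S\cup\{i\}$ and $S\cup\{j\}$, with distinct $i,j\notin S$. These coalitions have the same size, so at most one of them receives a bonus. By \eqref{eq:curv}, that bonus is smaller than the second difference of $\varphi$ at their size. Bonuses on $S$ and $S\cup\{i,j\}$ only strengthen the inequality.

The vector $x$ is a preimputation because $x(N)=\varphi(n)$. By Theorem~\ref{thm:kernel}, it suffices to prove that
\begin{equation}\label{eq:lambda}
\lambda_{ij}(x)=\delta_0-\mu,\qquad\text{where }\mu=\max\{|x_i|,|x_j|\}.
\end{equation}

For odd $t$, the players of $D_t\setminus\{a_t\}$ receive $m_2,\dots,m_{n_t}$. For even $t$, they receive $m_{n_t+1},\dots,m_{n-1}$. In both cases it follows that $x(C_t)-\varphi(n_t)=\delta_0+\delta_t$, and so
\begin{equation}\label{eq:Ct}
x(C_t)-v_\omega(C_t)=\delta_0-\delta_t.
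\end{equation}

We first prove ``$\ge$'' in \eqref{eq:lambda}. Let $i\in S$ and $j\notin S$. If $S=C_t$, then one of $i,j$ lies in $D_t$, so $\mu\ge\delta_t$ and \eqref{eq:Ct} applies. Otherwise $v_\omega(S)=\varphi(|S|)$. Fix a set $Z$ of two players outside $\omega$. The entries of $x$ on $N\setminus Z$ are exactly $m_2,\dots,m_{n-1}$. Therefore
\[x(S)-\varphi(|S|)\ge\delta_0+x(S)-x(S')\quad\text{for every }S'\subseteq N\setminus Z\text{ with }|S'|=|S|-1.\]
According as $|S\cap Z|$ is $0$, $1$ or $2$, take $S'$ to be $S\setminus\{i\}$, $S\setminus Z$ or $(S\setminus Z)\cup\{j\}$. The right-hand side becomes $\delta_0+x_i$, $\delta_0$ or $\delta_0-x_j$, each of which is at least $\delta_0-\mu$.

It remains to attain this bound. If $\mu=-x_i$, take $S=\{i\}$. If $\mu=x_j$, take $S=N\setminus\{j\}$. If $\mu=x_i>0$, then $i=a_t$ with $t$ odd, and $j\notin D_t$ because $|x_j|<\delta_t$. If $\mu=-x_j>0$, then $j=a_t$ with $t$ even, and likewise $i\notin D_t$. In the last two cases, take $S=C_t$.
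\end{proof}

\subsection{Counting minimizations}

The next lemma says that a minimization amounts to two guesses for each unknown coalition.

\begin{lemma}\label{lem:guess}
Fix a minimization and a sequence $\alpha$ of length $k<T$. There are coalitions $G_{j,t}$, for $j\in\{1,2\}$ and $k<t\le T$, with the following property. If $\omega$ is an extension of $\alpha$ to length $T$, and the answers for $v_\omega$ and $v_\alpha$ differ, then $C_t(\omega)=G_{j,t}$ for some $j$ and $t$.
\end{lemma}

\begin{proof}
Let $F_\alpha$ and $F_\omega$ be the functions \eqref{eq:call} for the two games, so that $F_\omega\le F_\alpha$. Say that $X\in\mathcal R$ \emph{uses} $(j,t)$ if $c_j>0$, $t>k$ and $\psi_j(X)=C_t(\omega)$. A set $X$ uses at most two pairs, and $F_\alpha(X)-F_\omega(X)$ is the sum of $2c_j\delta_t$ over these pairs.

If no minimizer of $F_\omega$ uses a pair, then $F_\omega$ and $F_\alpha$ have the same minimum and the same minimizers. Otherwise, choose a minimizer $X$ of $F_\omega$ that uses a pair, and let the \emph{type} of $\omega$ be a pair used by $X$ for which $c_j\delta_t$ is largest. Then
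\begin{equation}\label{eq:near}
F_\alpha(X)\le\min F_\omega+4c_j\delta_t\le\min F_\alpha+4c_j\delta_t.
\end{equation}
We show that all extensions of type $(j,t)$ have the same coalition $C_t$, which we then take as $G_{j,t}$. If there is no such extension, $G_{j,t}$ is arbitrary.

Let $\omega,\omega'$ have type $(j,t)$, with chosen minimizers $X,X'$. By \eqref{eq:near},
\begin{equation}\label{eq:gap}
F_\alpha(X)+F_\alpha(X')-F_\alpha(X\cap X')-F_\alpha(X\cup X')\le8c_j\delta_t.
\end{equation}
Suppose that $C=C_t(\omega)$ and $C'=C_t(\omega')$ differ. Both have size $n_t$, so neither receives a bonus in $v_\alpha$. Their intersection and union have sizes $n_t-r$ and $n_t+r$ for some $r\ge1$. The convexity of $\varphi$ and \eqref{eq:curv} give
\[v_\alpha(C\cap C')+v_\alpha(C\cup C')-v_\alpha(C)-v_\alpha(C')\ge9\delta_t.\]
The term $-c_jv_\alpha(\psi_j(\cdot))$ thus contributes at least $9c_j\delta_t$ to the left-hand side of \eqref{eq:gap}. The other two terms of $F_\alpha$ are submodular and contribute non-negative amounts. This contradicts \eqref{eq:gap}.
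\end{proof}

\begin{theorem}\label{thm:calls}
Let $\omega$ be a uniformly random sequence of $T\le n/100$ distinct players. A randomized algorithm that makes at most $nT/50$ minimizations outputs the nucleolus of $v_\omega$ with probability at most $2^{1-T}$.

Consequently, for $M\ge1000$, computing the nucleolus of integer-valued convex games with $|v|\le M$, with success probability $2/3$, requires $\Omega(n\min\{n,\log M\})$ minimizations.
\end{theorem}

\begin{proof}
By averaging over the random choices, we may assume that the algorithm is deterministic. Let it make at most $q\le nT/50$ minimizations. We describe its run on $v_\omega$ by a short \emph{record}.

Maintain a prefix $\alpha=(a_1,\dots,a_k)$ of $\omega$, initially empty. At the $i$th minimization, repeat the following step as long as the answers for $v_\alpha$ and $v_\omega$ differ: take $(j,t)$ from Lemma~\ref{lem:guess}, append the entry $(i,j,t,a_{k+1},\dots,a_t)$ to the record, and extend $\alpha$ to length $t$.

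Each answer is the answer for $v_\alpha$, where $\alpha$ is the prefix recorded by the end of that minimization. The record therefore determines the whole run. By Proposition~\ref{prop:hidden}, different sequences have different nucleoli. The number of sequences on which the algorithm succeeds is thus at most the number of possible records.

Consider one entry and put $d=t-k$. The earlier entries and $(i,j,t)$ determine $G_{j,t}$, and hence $D_t$. Exactly $1+\lfloor d/2\rfloor$ of the $d$ new players lie in $D_t$, and these are known up to their order. Since $d\le T\le n/100$, the number of possibilities for $(a_{k+1},\dots,a_t)$ is at most
\[(1+\lfloor d/2\rfloor)!\;n^{d-1-\lfloor d/2\rfloor}\le(n/100)^{\lfloor d/2\rfloor}\,n^{d-1-\lfloor d/2\rfloor}\le(n/10)^{d-1}.\]

Now count the records with $r$ entries whose final prefix has length $k$. The indices $i$ form a non-decreasing sequence, so they can be chosen in at most
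\[\frac{(q+T)^r}{r!}\le\Bigl(\frac n{25}\Bigr)^r\frac{T^r}{r!}\le e^T\Bigl(\frac n{25}\Bigr)^r\]
ways. There are at most $2^r$ choices for the indices $j$ and at most $\binom kr$ for the indices $t$. The total number of records is therefore at most
\[\sum_{k=0}^Te^T\sum_{r=0}^k\binom kr\Bigl(\frac{2n}{25}\Bigr)^r\Bigl(\frac n{10}\Bigr)^{k-r}=e^T\sum_{k=0}^T(0.18\,n)^k\le2\,(0.49\,n)^T.\]
There are at least $(0.99\,n)^T$ sequences, which proves the first statement. For the second, take $n\geq200$ and $T=\lfloor\min\{n/100,\ \log_{10}M-1\}\rfloor\ge2$.
\end{proof}

The nucleoli in this proof are integer vectors, so the bound also applies to approximating every coordinate with error less than $1/2$. The same games show that the factor $n$ in Theorem~\ref{thm:lc} cannot be avoided.

\begin{proposition}\label{prop:lclb}
For $n\ge100$, computing the least-core value with success probability $2/3$ requires more than $n/10$ minimizations, even for integer-valued convex games with $|v|\le100$.
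\end{proposition}

\begin{proof}
Take $T=1$. By \eqref{eq:lambda}, each game $v_{(a)}$ has least-core value $9$. Let $v_\emptyset$ be the game of the empty sequence, and put $x_i=1/n$ for all $i$. Then $x(S)-v_\emptyset(S)$ is concave in $|S|$, and it equals $10+1/n$ and $10-1/n$ at sizes $1$ and $n-1$. Hence the least-core value of $v_\emptyset$ exceeds $9$.

Fix the random choices of an algorithm that makes at most $n/10$ minimizations. By Lemma~\ref{lem:guess}, its run on $v_{(a)}$ coincides with its run on $v_\emptyset$ for all but at most $n/5$ players $a$. If the algorithm is correct on $v_\emptyset$ with probability at least $2/3$, then it is wrong on some $v_{(a)}$ with probability at least $\frac23\cdot\frac45>\frac13$.
\end{proof}

\subsection{Counting evaluations}

We now show that one nucleolus encodes the solutions of linearly many unrelated minimization problems on a common ground set. Partition $N$ into $A=\{1,\dots,k\}$, with $k\ge3$, and a non-empty set $B$. For each $a\in A$ let $h_a\colon2^B\to\mathbb Z$ be submodular with $|h_a|\le H$, where $H$ is a positive integer. Put $L=6Hn$. For a coalition $S$ with $U=S\cap B$, define
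\[g(S)=\begin{cases}
2H|U|&\text{if }S\cap A=\emptyset,\\
2L+h_a(U)&\text{if }S\cap A=\{a\},\\
3L+2H|B\setminus U|&\text{if }2\le|S\cap A|<k,\\
2H|B\setminus U|&\text{if }S\cap A=A.
\end{cases}\]
Let $\mu_a=\min h_a$, and let $\bar\mu$ be the average of $\mu_1,\dots,\mu_k$.

\begin{proposition}\label{prop:sum}
The game $(N,-g)$ is convex. Its nucleolus is given by $x_a=\bar\mu-\mu_a$ for $a\in A$ and $x_b=0$ for $b\in B$.
\end{proposition}

\begin{proof}
We check that $g(S\cup\{i\})+g(S\cup\{j\})-g(S)-g(S\cup\{i,j\})\ge0$ for distinct $i,j\notin S$. If $i,j\in B$, this holds because each line of the definition is submodular in $U$. If $i\in A$ and $j\in B$, it holds because the marginal value of $j$ is $2H$, lies in $[-2H,2H]$, or is $-2H$, according as the coalition has no, one, or several players from $A$.

Let $i,j\in A$. If $|S\cap A|\le1$, the multiples of $L$ contribute at least $L$, and the remaining terms contribute at least $-2H-4H|B|\ge-L$. If $|S\cap A|\ge2$, the multiples of $L$ contribute $0$ or $3L$, and the remaining terms cancel. Hence $g$ is submodular.

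We have $x(N)=0=-g(N)$. For a proper coalition $S$, consider $x(S)+g(S)$.
\begin{itemize}
\item If $S\cap A$ is $\emptyset$ or $A$, it is at least $2H$, with equality for $\{b\}$ and $N\setminus\{b\}$, $b\in B$.
\item If $S\cap A=\{a\}$, it is at least $2L+\bar\mu>2H$, with equality when $U$ minimizes $h_a$.
\item Otherwise it is at least $3L-2Hk>2L+\bar\mu$.
\end{itemize}
Thus $\lambda_{ij}(x)=2L+\bar\mu$ if $i,j\in A$, and $\lambda_{ij}(x)=2H$ for all other pairs. Theorem~\ref{thm:kernel} applies.
\end{proof}

Consider the number of evaluations needed to find a minimizer of an integer-valued submodular function on $m$ elements whose values lie in a given finite range. Let $q_m$ be its maximum over all ranges. We define $q_m$ separately for deterministic algorithms and for randomized algorithms with success probability $2/3$.

\begin{theorem}\label{thm:eval}
In both the deterministic and the randomized model, computing the nucleolus of a convex game requires $\Omega(n\,q_{\lfloor n/2\rfloor})$ evaluations of the value function.
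\end{theorem}

\begin{proof}
Let $n\ge6$, $m=\lfloor n/2\rfloor$, $k=n-m$ and $B=\{b_1,\dots,b_m\}$. Take integer-valued submodular functions $f_1,\dots,f_{k-1}$ on $B$ with values in a range that attains $q_m$. Put
\[h_a(U)=2^mf_a(U)+\sum_{b_j\in U}2^{j-1}\quad(a<k),\qquad h_k=0,\]
and let $H$ be a bound that depends only on the range. By Proposition~\ref{prop:sum}, the nucleolus of $-g$ reveals $\mu_a=x_k-x_a$. The binary digits of $\mu_a\bmod2^m$ describe a minimizer of $f_a$. One evaluation of $g$ requires at most one evaluation of a single $f_a$. A nucleolus algorithm with $q$ evaluations therefore solves all $k-1$ instances with $q$ evaluations in total.

The rest is the standard direct-sum argument for decision trees~\cite{JKS}. In the deterministic model, answer the queries to each $f_a$ with its own optimal adversary. This gives $q\ge(k-1)q_m$.

In the randomized model, a constant number of repetitions reduces the error to $1/6$, so assume this has been done. By the minimax principle, there is a distribution on instances under which error $1/3$ requires $q_m$ evaluations. Place an instance from this distribution at a uniformly random index $a<k$, and sample the other instances independently from the same distribution. The given instance receives at most $q/(k-1)$ queries in expectation. Stopping when it would receive more than $6q/(k-1)$ adds at most $1/6$ to the error. Hence $q\ge(k-1)q_m/6$.
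\end{proof}

\section{Complexity}\label{sec:complexity}

Let $\SFM(n)$ be the number of evaluations made by a chosen algorithm for submodular function minimization on $n$ elements. Orlin's combinatorial algorithm~\cite{Orlin} has $\SFM(n)=O(n^5)$. The best published bound is $O(n^2\log n)$, obtained by Jiang~\cite{Jiang} and in strongly polynomial time by Ene and Nguyen~\cite{EN}.

Each minimization in Algorithm~\ref{alg:lc} is an ordinary one on at most $2n$ elements, since the constraint $Y\subseteq X$ can be enforced by adding a large multiple of the submodular function $|Y\setminus X|$. One evaluation of the objective takes at most two evaluations of $v$. The table gives the resulting numbers of evaluations of $v$ needed to find the least-core value and essential coalitions. The notation $\tilde O$ hides powers of $\log n$, and we take $M\ge2$.

\begin{center}
\begin{tabular}{l|cc}
Subroutine & Algorithm of \cite{MSS} & Algorithm~\ref{alg:lc}\\\hline
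arbitrary & $O(n^2\,\SFM(n)^2)$ & $\tilde O(n\,\SFM(2n)\log M)$\\
Orlin & $O(n^{12})$ & $\tilde O(n^6\log M)$\\
Ene--Nguyen & $\tilde O(n^6)$ & $\tilde O(n^3\log M)$
\end{tabular}
\end{center}

For polynomially bounded integer values, Theorem~\ref{thm:lc} and Proposition~\ref{prop:lclb} determine the number of minimizations needed for the least-core value up to polylogarithmic factors.

For the nucleolus, Theorem~\ref{thm:calls} with $T=\lfloor n/100\rfloor$ shows that any bound on the number of minimizations that depends only on $n$ is $\Omega(n^2)$. Theorem~\ref{thm:eval} and the deterministic bound $q_m=\Omega(m\log m)$ of~\cite{CGJS} show that deterministic algorithms need $\Omega(n^2\log n)$ evaluations. Theorem~\ref{thm:eval} also shows that a nucleolus algorithm with $o(n^3\log n)$ evaluations would improve the bound of~\cite{Jiang,EN}.

Two questions are not settled here. Algorithm~\ref{alg:lc} is weakly polynomial, whereas the algorithm of~\cite{MSS} is strongly polynomial, and we do not know whether the factor $\log M$ can be removed. We also give no nucleolus algorithm to match Theorem~\ref{thm:calls}. In particular, it is open whether $\tilde O(n\log M)$ minimizations suffice for the nucleolus, as they do for the least-core value.

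\end{document}
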